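\documentclass[a4paper,10pt]{article}

\usepackage{amssymb, amsmath, amsthm, times}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\XA}{\mathfrak{X}}
\newcommand{\DX}{\mathcal{D}\mathfrak{X}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sbt}{\,{\scriptstyle\bullet}\,}
\newcommand{\tn}{\otimes}
\newcommand{\evl}{\mathrm{ev}}
\newcommand{\evr}{\underline{\mathrm{ev}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iso}[1]{{#1}_{\mathrm{iso}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{A Direct Proof of the Riemann-Hilbert Correspondence for Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Ghobadi says that identifying the source and target maps of the Hopf algebroid $\DX$ of flat bimodule connections on a finite digraph produces the algebra of a fundamental groupoid. We give a short proof from the defining relations of $\DX$, without first determining the structure of this algebra. The identification leaves one invertible generator for each edge, flatness imposes the triangle and square relations on these generators, and an explicit inverse map shows that there are no other relations.
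\end{abstract}
\begin{footnotesize}2020\textit{ Mathematics Subject Classification}: Primary 16T99, 58B32, 05C20; Secondary 20L05
\end{footnotesize}

\section{Introduction}
On a smooth manifold, parallel transport for a flat connection depends only on the homotopy class of a path, and by the Riemann-Hilbert correspondence nothing is lost in remembering only this transport. Ghobadi found a counterpart of this fact in noncommutative differential geometry \cite{BM}. In \cite{Gh20} he attached to any suitable differential calculus a Hopf algebroid $\DX$, whose modules are certain flat bimodule connections. In \cite{Gh21} he introduced its \emph{isotopy quotient} $\iso{\DX}$, in which the source and target maps are made equal. The main theorem of that work, Corollary 5.8, states that for the calculus of a finite digraph $D$ there is an isomorphism of Hopf algebroids $\iso{\DX}\cong\K\Pi_{D}$. Here the \emph{fundamental groupoid} $\Pi_{D}$ has the vertices of $D$ as objects, one generating arrow $g_{qp}$ from $p$ to $q$ for each edge $p\to q$, and the following defining relations:
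\begin{itemize}
\itemsep0em
\item \emph{Triangles:} $g_{rq}g_{qp}=g_{rp}$ whenever $p\to q\to r$ and $p\to r$.
\item \emph{Squares:} $g_{rq}g_{qp}=g_{rq'}g_{q'p}$ whenever $p\to q\to r$ and $p\to q'\to r$.
\end{itemize}
We reprove this result, for every finite digraph and over every field, as Theorem \ref{TMain}.

The only earlier proof we know is the original one, which computes all of $\DX$ before passing to the quotient. It first derives a new presentation of $\DX$ for surjective calculi. A second change of generators exhibits $\DX$ as a quotient of the path algebra of an auxiliary digraph, whose vertices are pairs of vertices of $D$ and whose edges come in four families. The relations, coproduct and antipode are then expanded in these generators, most of which vanish in the last step. The resulting description of $\DX$ [Theorems 5.1 and 5.6 of \cite{Gh21}] is of independent interest, and we neither use nor recover it.

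Two observations replace these computations. Apart from functions and vector fields, $\DX$ is generated by symbols $(z,\eta)$ and $(\eta,z)$, where $\eta$ is a form of degree one or two and $z$ is a functional on such forms. First, once source and target agree, the symbols indexed by two different edges vanish. This takes one line, and leaves a pair of mutually inverse generators for each edge. Secondly, the relations of $\Pi_{D}$ say precisely that all directed paths of length one or two from $p$ to $r$ represent a single arrow $g_{rp}$. For $z$ supported on such paths we can therefore set
\[
(z,\eta)\longmapsto\pair{z}{\eta}\,g_{rp},\qquad(\eta,z)\longmapsto\pair{z}{\eta}\,g_{rp}^{-1},
\]
in both degrees at once. This gives the inverse isomorphism on the original generators, so no other presentation of $\DX$ is needed, and neither is an explicit basis of the $2$-forms.

Several ingredients are due to others. Trading a connection on a digraph for transport operators along its edges goes back at least to Dimakis and M\"uller-Hoissen \cite{DMH}. Majid and Sim\~ao \cite{MS} express the curvature of a gauge field through the holonomy around triangles and squares, for several choices of $2$-forms, and Lemma \ref{LFlat} is a calculation of the same kind. Presenting a fundamental groupoid by identifying short directed paths is an idea of Di, Ivanov, Mukoseev and Zhang \cite{DIMZ}. Our edge generators are the ones which survive at the end of Ghobadi's proof, so the isomorphism is the same as his. We quote from \cite{Gh20} only the definition of $\DX$ as a bialgebroid, which is needed to state the theorem, and we assume no result of \cite{Gh21}.

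\textbf{Organisation.} Section \ref{SPrelim} recalls the general definitions. Section \ref{SDigraph} describes the digraph calculus and contains the proof. It closes with a comparison between $\Pi_{D}$ and the groupoid of Grigor'yan, Jimenez and Muranov \cite{GJM}, which can differ when $D$ has a pair of opposite edges, and shows that the same argument recovers the latter from the maximal prolongation.

\section{Preliminaries}\label{SPrelim}
\textbf{Notation.} We fix a field $\K$ and a $\K$-algebra $A$, and write $\ov{a}$ for $a\in A$ regarded as an element of $A^{\mathrm{op}}$. Unadorned tensor products are over $A$. The product in $\DX$ and its quotients is written $\sbt$, to distinguish it from the actions of $A$ on bimodules. Repeated indices $i,j,k$ are summed over, and arrows are composed from right to left.

\subsection{Hopf algebroids and isotopy quotients}\label{SHopf}
A left $A$-bialgebroid $H$ is an algebra equipped with an algebra map from $A\tn_{\K}A^{\mathrm{op}}$, a coproduct and a counit. The images of $a$ and $\ov{a}$ in $H$ are the \emph{source} and \emph{target} of $a$. We will use the following axioms. The coproduct $\Delta(h)=h_{(1)}\tn h_{(2)}$ is multiplicative and takes values in the tensor product where $\ov{a}h\tn h'=h\tn ah'$, and
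\[
\Delta(a\ov{b})=a\tn\ov{b},\qquad\epsilon(1)=1,\qquad\epsilon(a\ov{b}h)=a\epsilon(h)b,\qquad\epsilon(hh')=\epsilon(h\,\epsilon(h')).
\]
As in \cite{Sch,Gh21}, $H$ is a \emph{Hopf algebroid} if $h\tn_{A^{\mathrm{op}}}h'\mapsto h_{(1)}\tn h_{(2)}h'$ is bijective. This is a property of the bialgebroid, so isomorphisms of Hopf algebroids are just isomorphisms of bialgebroids.

Suppose that $A$ is commutative. The \emph{isotopy quotient} $\iso{H}$ is the quotient of $H$ by the ideal generated by the elements $c=a-\ov{a}$. It inherits the bialgebroid structure, as in Section 3.3 of \cite{Gh21}: we have $\Delta(c)=c\tn1+1\tn c$ and $\epsilon(ch)=a\epsilon(h)-\epsilon(h)a=0$, so the multiplicative rules for $\Delta$ and $\epsilon$ make this ideal a coideal.

For a finite set $V$, let $\K(V)$ be the algebra of functions on $V$ and $f_{p}$ the indicator function of $p\in V$. If $\mathcal{G}$ is a groupoid with object set $V$, the \emph{groupoid algebra} $\K\mathcal{G}$ has the arrows as a basis, with the product of non-composable arrows equal to zero. It is a Hopf algebroid over $\K(V)$ with $f_{p}=\ov{f_{p}}=\id_{p}$. An arrow $g$ ending at $q$ has $\Delta(g)=g\tn g$, $\epsilon(g)=f_{q}$ and antipode $S(g)=g^{-1}$.

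\subsection{The Hopf algebroid of flat connections}
Let $(A\oplus\Omega^{1}\oplus\Omega^{2},d,\wedge)$ be a DGA, truncated in degree two. For $n=1,2$, let $\XA^{n}$ be a bimodule which is both left and right dual to $\Omega^{n}$, with evaluations $\evl:\XA^{n}\tn\Omega^{n}\to A$ and $\evr:\Omega^{n}\tn\XA^{n}\to A$. As happens for digraphs, we take the two coevaluations in degree $n$ to be $\eta_{k}\tn z_{k}$ and $z_{k}\tn\eta_{k}$ for one family of pairs $\eta_{k}\in\Omega^{n}$, $z_{k}\in\XA^{n}$. In degree one this family is written $\omega_{i},x_{i}$. The wedge product is required to be \emph{pivotal}, meaning that for all $\xi\in\XA^{2}$
\begin{equation}\label{EqPiv}
\evl(\xi\tn\omega_{i}\wedge\omega_{j})\,x_{j}\tn x_{i}=x_{j}\tn x_{i}\,\evr(\omega_{i}\wedge\omega_{j}\tn\xi).
\end{equation}

The algebra $\DX$ of \cite{Gh20}, see also Section 2.1 of \cite{Gh21}, is generated by the algebra $A\tn_{\K}A^{\mathrm{op}}$, the vector space $\XA^{1}$, and $\K$-bilinear symbols $(z,\eta)$ and $(\eta,z)$ for $z\in\XA^{n}$, $\eta\in\Omega^{n}$, $n=1,2$. For $a,a',b,b'\in A$, $x\in\XA^{1}$, $\xi\in\XA^{2}$ and $\omega,\rho\in\Omega^{1}$, the relations are
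\begin{gather}
a\sbt x=ax,\qquad x\sbt a=xa+\evl(x\tn da),\qquad x\sbt\ov{a}=\ov{a}\sbt x+(x,da),\tag{R1}\label{R1}\\[4pt]
a\ov{a'}\sbt(z,\eta)\sbt b\ov{b'}=(azb,b'\eta a'),\qquad a\ov{a'}\sbt(\eta,z)\sbt b\ov{b'}=(a\eta b,b'za'),\tag{R2}\label{R2}\\[4pt]
\begin{aligned}
(\eta_{k},z)\sbt(z_{k},\eta)&=\ov{\evr(\eta\tn z)},&\qquad(z,\eta_{k})\sbt(\eta,z_{k})&=\evl(z\tn\eta),\\
(\eta,z_{k})\sbt(z,\eta_{k})&=\evr(\eta\tn z),&\qquad(z_{k},\eta)\sbt(\eta_{k},z)&=\ov{\evl(z\tn\eta)},
\end{aligned}\tag{R3}\label{R3}\\[4pt]
\begin{aligned}
(\xi,\omega\wedge\rho)&=\evl(\xi\tn\omega_{i}\wedge\omega_{j})\sbt(x_{j},\rho)\sbt(x_{i},\omega),\\
(\omega\wedge\rho,\xi)&=\ov{\evr(\omega_{i}\wedge\omega_{j}\tn\xi)}\sbt(\omega,x_{i})\sbt(\rho,x_{j}),
\end{aligned}\tag{R4}\label{R4}\\[4pt]
\evl(\xi\tn d\omega_{i})\sbt x_{i}-\evl(\xi\tn\omega_{i}\wedge\omega_{j})\sbt x_{j}\sbt x_{i}=0,\tag{R5}\label{R5}\\[4pt]
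(\xi,d\omega)=\evl(\xi\tn d\omega_{i})\sbt(x_{i},\omega)-\evl(\xi\tn\omega_{i}\wedge\omega_{j})\sbt\big[x_{j}\sbt(x_{i},\omega)+(x_{j},\omega)\sbt x_{i}\big].\tag{R6}\label{R6}
\end{gather}
It will not matter whether \eqref{R3} is imposed for $n=2$, since we use it only for $n=1$ and verify it in both degrees. The bialgebroid structure of $\DX$ constructed in \cite{Gh20} satisfies
\begin{equation}\label{EqCoring}
\begin{aligned}
\Delta(x,\omega)&=(x,\omega_{i})\tn(x_{i},\omega),&\qquad\epsilon(x,\omega)&=\evl(x\tn\omega),\\
\Delta(\omega,x)&=(\omega,x_{i})\tn(\omega_{i},x),&\qquad\epsilon(\omega,x)&=\evr(\omega\tn x).
\end{aligned}
\end{equation}

\section{The Digraph Calculus}\label{SDigraph}
Let $D=(V,E)$ be a finite digraph, so that $E$ is a set of ordered pairs $p\to q$ of distinct vertices. Opposite edges $p\to q\to p$ are allowed. Put $A=\K(V)$ and let $\Omega^{1}$ have a basis $\omega_{pq}=f_{p}\omega_{pq}f_{q}$ indexed by the edges. We write $\omega(p,q)$ for the coefficient of $\omega_{pq}$ in a $1$-form $\omega$, and set $\omega(p,q)=0$ if $p\nrightarrow q$. The space $\Omega^{2}=\Omega^{2}_{\mathrm{top}}$ is the quotient of $\Omega^{1}\tn\Omega^{1}$ by the elements
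\begin{equation}\label{EqTop}
\sum_{q:\,p\to q\to r}\omega_{pq}\tn\omega_{qr}\qquad\text{for }p\nrightarrow r,
\end{equation}
the map $\wedge$ is the projection, and
\[
da=\sum_{p\to q}\big(a(q)-a(p)\big)\,\omega_{pq},\qquad
d\omega=\sum_{p\to q\to r}\big(\omega(p,q)+\omega(q,r)-\omega(p,r)\big)\,\omega_{pq}\wedge\omega_{qr}.
\]
Omitting the case $p=r$ from \eqref{EqTop} gives the standard maximal prolongation $\Omega^{2}_{\mathrm{max}}$ [Proposition 1.40 \cite{BM}], and the DGA axioms pass to its quotient bimodule $\Omega^{2}_{\mathrm{top}}$.

The bimodule $\XA^{n}$ is the linear dual of $\Omega^{n}$, with $\XA^{n}_{rp}:=f_{r}\XA^{n}f_{p}$ dual to the summand $f_{p}\Omega^{n}f_{r}$. Writing $\pair{z}{\eta}\in\K$ for the pairing, we have
\[
\evl(z\tn\eta)=\pair{z}{\eta}f_{r},\qquad\evr(\eta\tn z)=\pair{z}{\eta}f_{p}\qquad\text{for }z\in\XA^{n}_{rp},
\]
and $\eta_{k},z_{k}$ run through dual bases of these summands. These are the data of Section 5 of \cite{Gh21}, where they are written in a particular basis.

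Let $e_{qp}\in\XA^{1}_{qp}$ be the basis vector dual to $\omega_{pq}$, and set $e_{qp}=0$ if $p\nrightarrow q$. An element $\xi\in\XA^{2}_{rp}$ amounts to a family of scalars $\xi_{q}=\pair{\xi}{\omega_{pq}\wedge\omega_{qr}}$, indexed by the paths $p\to q\to r$, subject only to
\begin{equation}\label{EqSum}
\textstyle\sum_{q}\xi_{q}=0\qquad\text{if }p\nrightarrow r.
\end{equation}
For such a $\xi$, both sides of \eqref{EqPiv} equal $\sum_{q}\xi_{q}\,e_{rq}\tn e_{qp}$. Moreover $\evl(\xi\tn d\omega_{i})x_{i}=\sum_{q}\xi_{q}(e_{rq}-e_{rp})$, because $f_{r}e_{qp}=0$ for $q\neq r$. In the presence of \eqref{R1} and \eqref{R2}, the last three relations therefore read
\begin{gather}
(\xi,\omega\wedge\rho)=\sum_{q}\xi_{q}\,(e_{rq},\rho)\sbt(e_{qp},\omega),\qquad
(\omega\wedge\rho,\xi)=\sum_{q}\xi_{q}\,(\omega,e_{qp})\sbt(\rho,e_{rq}),\tag{R4$'$}\label{R4p}\\
\sum_{q}\xi_{q}\big[e_{rq}-e_{rp}-e_{rq}\sbt e_{qp}\big]=0,\tag{R5$'$}\label{R5p}\\
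(\xi,d\omega)=\sum_{q}\xi_{q}\big[(e_{rq}-e_{rp},\omega)-e_{rq}\sbt(e_{qp},\omega)-(e_{rq},\omega)\sbt e_{qp}\big].\tag{R6$'$}\label{R6p}
\end{gather}

\subsection{Transport and Flatness}
We now work in $Q:=\iso{\DX}$, where $a=\ov{a}$. For each edge $p\to q$, put
\[
u_{qp}:=(e_{qp},\omega_{pq}),\qquad v_{pq}:=(\omega_{pq},e_{qp}).
\]
By \eqref{R2}, these elements lie in $f_{q}Qf_{p}$ and $f_{p}Qf_{q}$, respectively.

\begin{lemma}\label{LEdge}
For every edge $p\to q$ and every $\omega\in\Omega^{1}$, the following hold in $Q$:
\begin{enumerate}
\itemsep0em
\item[\rm(a)] $(e_{qp},\omega)=\omega(p,q)\,u_{qp}$ and $(\omega,e_{qp})=\omega(p,q)\,v_{pq}$;
\item[\rm(b)] $v_{pq}\sbt u_{qp}=f_{p}$ and $u_{qp}\sbt v_{pq}=f_{q}$;
\item[\rm(c)] $e_{qp}=f_{q}-u_{qp}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $a=\ov{a}$, relation \eqref{R2} moves idempotents from one entry of a symbol to the other:
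\begin{align*}
(e_{qp},\omega)&=f_{q}\sbt(e_{qp},\omega)\sbt f_{p}=\ov{f_{q}}\sbt(e_{qp},\omega)\sbt\ov{f_{p}}=(e_{qp},f_{p}\omega f_{q}),\\
(\omega,e_{qp})&=\ov{f_{p}}\sbt(\omega,e_{qp})\sbt\ov{f_{q}}=f_{p}\sbt(\omega,e_{qp})\sbt f_{q}=(f_{p}\omega f_{q},e_{qp}).
\end{align*}
As $f_{p}\omega f_{q}=\omega(p,q)\,\omega_{pq}$, this is (a). Now take $z=e_{qp}$ and $\eta=\omega_{pq}$ in the first row of \eqref{R3}. By (a), only one term of each sum survives, and we obtain (b). Finally, $e_{qp}f_{q}=0$ and $(df_{q})(p,q)=1$, so \eqref{R1} and (a) give $f_{q}=e_{qp}\sbt f_{q}=e_{qp}\sbt\ov{f_{q}}=e_{qp}+u_{qp}$.
\end{proof}

Geometrically, $u_{qp}$ is parallel transport from $p$ to $q$, and (c) says that the covariant derivative along an edge is a finite difference. The comparison of $x\sbt a$ with $x\sbt\ov{a}$ behind (c) is also how Section 4.4 of \cite{Gh21} treats classical calculi.

\begin{lemma}\label{LFlat}
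The elements $u_{qp}$ satisfy the triangle and square relations.
\end{lemma}
\begin{proof}
For a path $p\to q\to r$ we have $q\neq r$, and hence
\begin{equation}\label{EqKey}
(f_{r}-u_{rq})-(f_{r}-u_{rq})\sbt(f_{q}-u_{qp})=f_{r}-u_{rq}\sbt u_{qp}.
\end{equation}
By Lemma \ref{LEdge}(c), relation \eqref{R5p} becomes
\begin{equation}\label{EqFlat}
\sum_{q}\xi_{q}\big[f_{r}-e_{rp}-u_{rq}\sbt u_{qp}\big]=0\qquad\text{for all }\xi\in\XA^{2}_{rp}.
\end{equation}
Condition \eqref{EqSum} always allows $\xi_{q}=1$, $\xi_{q'}=-1$ for distinct $q,q'$, with all other entries zero. This gives the square relation. If $p\to r$, it also allows a single nonzero entry, and $f_{r}-e_{rp}=u_{rp}$. This gives the triangle relation.
\end{proof}

\subsection{Recovering the Fundamental Groupoid}
\begin{thm}[Ghobadi]\label{TMain}
For any finite digraph $D$, with the choice of $\Omega^{2}_{\mathrm{top}}$, the assignment $f_{p}\mapsto f_{p}$, $g_{qp}\mapsto u_{qp}$ defines an isomorphism $\Psi:\K\Pi_{D}\to\iso{\DX}$ of Hopf algebroids over $\K(V)$.
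\end{thm}
\begin{proof}
The $f_{p}$ are orthogonal idempotents of $Q$ with sum $1$. Lemmas \ref{LEdge}(b) and \ref{LFlat} therefore show that $\Psi$ is a well-defined algebra map, with $\Psi(g_{qp}^{-1})=v_{pq}$. Its image contains $A$, and contains $\XA^{1}$ and the symbols of degree one by Lemma \ref{LEdge}. Since $\wedge$ is onto, it contains the symbols of degree two by \eqref{R4}. Thus $\Psi$ is surjective.

To prove injectivity we construct a left inverse. If there is a directed path of length one or two from $p$ to $r$, let $g_{rp}\in\Pi_{D}$ be the arrow represented by all such paths. Then $g_{rq}g_{qp}=g_{rp}$ for every path $p\to q\to r$. This includes the case $p=r$, where $g_{pp}$ need not be an identity. Define $\Phi$ on the generators of $\DX$, with values in $\K\Pi_{D}$, by
\[
\Phi(a\ov{b})=ab,\qquad\Phi(e_{qp})=f_{q}-g_{qp},\qquad\Phi(z,\eta)=\pair{z}{\eta}\,g_{rp},\qquad\Phi(\eta,z)=\pair{z}{\eta}\,g_{rp}^{-1},
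\]
for edges $p\to q$ and $0\neq z\in\XA^{n}_{rp}$, extended linearly. We check that $\Phi$ respects each relation.
\begin{itemize}
\item[\eqref{R1}] Let $x=e_{qp}$ and $\lambda=\pair{x}{da}=a(q)-a(p)$. The three identities are $a\Phi(x)=a(q)\Phi(x)$ and
\[
\Phi(x)a=a(q)f_{q}-a(p)g_{qp}=a(p)\Phi(x)+\lambda f_{q}=a(q)\Phi(x)+\lambda g_{qp}.
\]
\item[\eqref{R2}] For $z\in\XA^{n}_{rp}$, both sides of the first identity map to $a(r)a'(r)b(p)b'(p)\,\Phi(z,\eta)$, and both sides of the second to $a(p)a'(p)b(r)b'(r)\,\Phi(\eta,z)$.
\item[\eqref{R3}] For $z\in\XA^{n}_{rp}$, only those $k$ with $z_{k}\in\XA^{n}_{rp}$ contribute, and $\pair{z}{\eta_{k}}\pair{z_{k}}{\eta}=\pair{z}{\eta}$. So the products in the left column map to $\pair{z}{\eta}g_{rp}^{-1}g_{rp}=\pair{z}{\eta}f_{p}$, and those in the right column to $\pair{z}{\eta}g_{rp}g_{rp}^{-1}=\pair{z}{\eta}f_{r}$, as required.
\item[\eqref{R4p}] This follows from $\pair{\xi}{\omega\wedge\rho}=\sum_{q}\xi_{q}\,\omega(p,q)\rho(q,r)$, together with $g_{rq}g_{qp}=g_{rp}$ and $g_{qp}^{-1}g_{rq}^{-1}=g_{rp}^{-1}$.
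\item[\eqref{R5p}] By \eqref{EqKey}, with $g$ in place of $u$, the left-hand side maps to $\big(\sum_{q}\xi_{q}\big)\big(f_{r}-g_{rp}-\Phi(e_{rp})\big)$. The first factor vanishes if $p\nrightarrow r$, and the second if $p\to r$.
\item[\eqref{R6p}] Since $\Phi(e_{rq})g_{qp}=-g_{rp}$ and $g_{rq}\Phi(e_{qp})=g_{rq}-g_{rp}$, the bracket maps to
\begin{multline*}
\omega(q,r)g_{rq}-\omega(p,r)g_{rp}+\omega(p,q)g_{rp}-\omega(q,r)(g_{rq}-g_{rp})\\
=\big(\omega(p,q)+\omega(q,r)-\omega(p,r)\big)g_{rp}.
\end{multline*}
Multiplying by $\xi_{q}$ and summing gives $\pair{\xi}{d\omega}g_{rp}=\Phi(\xi,d\omega)$.
\end{itemize}
Hence $\Phi$ is an algebra map on $\DX$, and it factors through $Q$ because $\Phi(a)=\Phi(\ov{a})$. The composite $\Phi\Psi$ fixes the generators $f_{p}$ and $g_{qp}^{\pm1}$, so $\Psi$ is an isomorphism of algebras.

Lastly, \eqref{EqCoring} and Lemma \ref{LEdge}(a) give
\[
\Delta(u_{qp})=u_{qp}\tn u_{qp},\qquad\epsilon(u_{qp})=f_{q},\qquad\Delta(v_{pq})=v_{pq}\tn v_{pq},\qquad\epsilon(v_{pq})=f_{p},
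\]
while $\Delta(f_{p})=\Delta(f_{p}\ov{f_{p}})=f_{p}\tn f_{p}$ and $\epsilon(f_{p})=f_{p}$. By the multiplicative rules for $\Delta$ and $\epsilon$, every arrow $g$ ending at $q$ satisfies $\Delta\Psi(g)=\Psi(g)\tn\Psi(g)$ and $\epsilon\Psi(g)=f_{q}$. So $\Psi$ is an isomorphism of bialgebroids. As $\K\Pi_{D}$ is a Hopf algebroid, so is $Q$, and $\Psi$ is an isomorphism of Hopf algebroids.
\end{proof}

\begin{rmk}\rm
The isomorphism also matches the antipodes. Let $H\XA^{1}$ be the algebra defined by \eqref{R1}--\eqref{R3} without the symbols of degree two. Its antipode [Theorem 4.13 and Example 4.17 \cite{Gh20}] is the anti-automorphism $S$ which exchanges $a$ with $\ov{a}$ and $(x,\omega)$ with $(\omega,x)$, and has $S(e_{qp})=-(\omega_{i},e_{qp})\sbt x_{i}-\ov{f_{p}}+\ov{f_{q}}$. The equality $\Phi S=S\Phi$ is immediate on functions and symbols, and
\[
\Phi S(e_{qp})=-g_{qp}^{-1}(f_{q}-g_{qp})-f_{p}+f_{q}=f_{q}-g_{qp}^{-1}=S\Phi(e_{qp}).
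\]
Since $H\XA^{1}$ maps onto $Q$, the antipode descends to $Q$, where it corresponds to $g\mapsto g^{-1}$.
\end{rmk}

We have used $\Pi_{D}$ exactly as it is defined in \cite{Gh21}. The groupoid $\Pi_{D}^{\mathrm{GJM}}$ of \cite{GJM} is obtained from the free groupoid on $D$ by identifying directed paths of length \emph{zero}, one or two with the same endpoints; see Section 2 of \cite{DIMZ} or of \cite{KT}. It is thus the quotient of $\Pi_{D}$ by the relations $g_{pq}g_{qp}=\id_{p}$ for $p\to q\to p$. The two groupoids agree when $D$ has no pair of opposite edges. For the digraph $p\rightleftarrows q$, however, the vertex groups of $\Pi_{D}$ are infinite cyclic and those of $\Pi_{D}^{\mathrm{GJM}}$ are trivial. The difference is accounted for by the choice of $2$-forms.

\begin{corollary}
If $\DX$ is constructed from $\Omega^{2}_{\mathrm{max}}$, then $\iso{\DX}\cong\K\Pi_{D}^{\mathrm{GJM}}$ as Hopf algebroids.
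\end{corollary}
\begin{proof}
The only change is that \eqref{EqSum} is no longer required for $p=r$. That condition was used twice. In Lemma \ref{LFlat} we may now also take $p=r$ and $\xi$ with a single nonzero entry. Since $e_{pp}=0$, equation \eqref{EqFlat} then gives $u_{pq}\sbt u_{qp}=f_{p}$, so $\Psi$ is defined on $\K\Pi_{D}^{\mathrm{GJM}}$. In the verification of \eqref{R5p} with $p=r$, it is now the second factor which vanishes, because $g_{pp}=f_{p}$ in $\K\Pi_{D}^{\mathrm{GJM}}$. The rest of the proof of Theorem \ref{TMain} is unchanged.
\end{proof}

\end{document}
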